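\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oD}{\overline{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
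\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}

\title[The Ein--Lazarsfeld Theorem for Degenerate Abelian Varieties]
{The Ein--Lazarsfeld Theorem\\ for Degenerate Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Ein--Lazarsfeld theorem on singularities of theta divisors
to the whole boundary of Alexeev's compactified moduli space of
principally polarized abelian varieties. On the normalization of any
orbit closure of a principally polarized stable semiabelic pair, every
irreducible component of the theta divisor is normal and has rational
singularities. The proof rests on a nonvanishing theorem: the Kummer
covers of a subvariety with finite stabilizer in a semiabelian variety
have geometric genus at least proportional to their degree. We also
describe the degenerate theta divisors with the largest multiplicity
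loci, and we generalize the theorem of Bath, Musta\c{t}\u{a} and Walther
on square-free polynomials.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The singularities of the theta divisor of a principally polarized abelian
variety $(A,\Theta)$ have been studied since Riemann. Kempf \cite{Kem73}
proved that the theta divisor of a Jacobian has rational singularities.
For arbitrary $(A,\Theta)$, Koll\'ar \cite[Theorem~17.13]{Kol95} proved
that the pair is log canonical, and Smith and Varley \cite{SV96} showed
that a point of multiplicity $\dim A$ occurs only on products of elliptic
curves. Ein and Lazarsfeld \cite{EL97} strengthened all three results:
an irreducible theta divisor is normal and has rational singularities.

Alexeev \cite{Ale02} compactified the moduli space $A_g$ by stable
semiabelic pairs $(P,\Theta)$. Here $P$ is a projective variety on which
a semiabelian variety acts with finitely many orbits, and $\Theta$ is an
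ample Cartier divisor containing no orbit. Koll\'ar's theorem is known to
persist on the boundary. Over $\CC$, the pair $(P,\Theta)$ is
semi-log-canonical by the work of Alexeev \cite{Ale96} and Tenini
\cite{Ten14}. To our knowledge, it has remained open whether the
Ein--Lazarsfeld theorem persists as well. This cannot be deduced by a
limit argument, since neither normality nor rationality of singularities
is preserved under specialization. We prove that it does.

\begin{theorem}\label{thm:main}
Let $(P,\Theta)$ be a principally polarized stable semiabelic pair
over~$\CC$, and let $Y$ be the normalization of the closure of an orbit.
Then every irreducible component of the pullback of $\Theta$ to $Y$ is
normal and has rational singularities.
\end{theorem}

There is no restriction on the torus rank, and the pair need not be
smoothable. In particular, the theorem applies to the canonical
compactified Jacobians of stable curves \cite{Ale04}. For limits of
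abelian varieties we also determine how the components meet. This extends
the Smith--Varley theorem and \cite[Corollary~2]{EL97}.

\begin{theorem}\label{thm:product}
Assume in addition that $(P,\Theta)$ is a limit of principally polarized
abelian varieties. Let $O$ be an orbit of positive dimension, and let $r$
be the number of irreducible components of $\Theta\cap O$.
\begin{enumerate}
\item After a choice of origin, there are an isogeny
$O\to G_1\times\dots\times G_r$ of semiabelian varieties and prime
divisors $D_j\subset G_j$, normal with rational singularities, such that
$\Theta\cap O$ is the sum of the pullbacks of the $D_j$.
\item The locus where $\Theta\cap O$ has multiplicity at least $k$ has
codimension at least $k$ in $O$. It has a component of codimension
exactly $k$ if and only if $r\geq k$.
\end{enumerate}
\end{theorem}

The argument of Ein and Lazarsfeld is based on their theorem that a
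resolution of a subvariety of an abelian variety with finite stabilizer
has $\chi(\omega)>0$ \cite[Theorem~3]{EL97}. This is false for
semiabelian varieties. For example, the curve $1+x+y=0$ in $\GG_m^2$ is
rational. We show that the missing holomorphic forms appear on Kummer
covers, which in this example are the Fermat curves.

\begin{theorem}\label{thm:kummer}
Let $V$ be an irreducible closed subvariety of a complex semiabelian
variety $G$, and assume that its stabilizer is finite. Let $V_n$ be the
preimage of $V$ under the multiplication map $[n]\colon G\to G$. Then
$$
\liminf_{n\to\infty}\frac{p_g(V_n)}{\deg\,[n]}>0,
$$
where $p_g$ is the sum of the geometric genera of smooth projective
models of the irreducible components.
\end{theorem}

The eigensheaves of the Kummer covers are twists of the canonical bundle
by fractional monomials. They are indexed by the cells of a periodic
hyperplane arrangement, as in Budur's description of unitary local
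systems \cite{Bud09}. We follow the strategy of \cite{EL97}: nonvanishing
along a locus of positive codimension should produce cohomology in a
degree so high that $V$ is fibered by cosets. The derivative complex used
there is not available in the real directions of the arrangement. We
replace it by an exact sequence of sums of line bundles attached to each
cell. Similar cellular complexes occur on toric varieties in
\cite{HHL24}.

The result is already of interest for tori. Bath, Musta\c{t}\u{a} and
Walther \cite{BMW24} proved that an irreducible square-free polynomial
defines a hypersurface with rational singularities; see \cite{CDNS25} for
positive characteristic. Their theorem corresponds to the case of the
unit cube in the following statement.

\begin{theorem}\label{thm:laurent}
Let $s$ be an irreducible complex Laurent polynomial whose Newton
polytope contains no segment of lattice length greater than~$1$. Then the
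hypersurface $s=0$ in the torus is normal and has rational singularities.
\end{theorem}

To pass from an orbit to its closure we need log canonicity along the
boundary. We give a short proof that also covers pluri-theta divisors and
positive characteristic.

\begin{theorem}\label{thm:lc}
Let $(P,\Theta)$ be a principally polarized stable semiabelic pair over
an algebraically closed field of any characteristic, and let
$D\in|\ell\Theta|$ contain no orbit. Let $Y$ be the normalization of an
orbit closure, with toric boundary $\partial Y$, and let $D_Y$ be the
pullback of $D$. Then $(Y,\partial Y+\frac1\ell D_Y)$ is log canonical.
\end{theorem}

For $\ell=1$ over $\CC$ this is the result of Alexeev and Tenini recalled
above. For abelian varieties it is due to Ein and Lazarsfeld
\cite[Proposition~3.5]{EL97} and, in positive characteristic, to Hacon
\cite{Hac15}. We use the abelian case as an input.

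Section~\ref{sec:prelim} recalls stable semiabelic pairs and the
vanishing theorems we need. In Section~\ref{sec:twists} we introduce the
fractional twists, construct the exact sequence, and prove a generic
vanishing theorem along each cell. Section~\ref{sec:nonvanishing}
combines these to prove nonvanishing and Theorem~\ref{thm:kummer}.
Section~\ref{sec:boundary} proves Theorem~\ref{thm:lc}, and
Section~\ref{sec:theta} proves Theorems~\ref{thm:main}
and~\ref{thm:product}. Section~\ref{sec:laurent} treats Laurent
polynomials. The ground field is $\CC$, except that
Sections~\ref{subsec:divisors}, \ref{subsec:pairs} and~\ref{sec:boundary}
allow any algebraically closed field.

\section{Stable Semiabelic Pairs and Divisors of Theta Type}
\label{sec:prelim}

\subsection{Divisors on Semiabelian Varieties}\label{subsec:divisors}

Let
$$
1\longrightarrow T\longrightarrow G\overset{\pi}{\longrightarrow}
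A\longrightarrow 0
$$
be a semiabelian variety. Let $X$ be the character lattice of $T$, and
set $\hA=\Pic^0(A)$. The extension is classified by the homomorphism
$\gamma\colon X\to\hA$ for which
$$
\pi_*\cO_G=\bigoplus_{m\in X}\gamma(m)^{-1}.
$$
We write $\chi^m$ for a local generator of the $m$-th summand.

A projective toric variety $\oT\supset T$ gives a projective
compactification $\oG=G\times^T\oT$ with reduced boundary $\partial\oG$.
An invariant volume form $\eta$ of $G$ generates
$\omega_{\oG}(\partial\oG)$. The Cartier divisor $\dv(\chi^m)$ on $\oG$
is independent of the local generator. It is supported on $\partial\oG$,
and
\begin{equation}\label{eq:gamma}
\cO_{\oG}(\dv\chi^m)\cong\pi^*\gamma(m).
\end{equation}

Every line bundle on $G$ is pulled back from $A$. Hence an effective
divisor $D\subset G$ is the zero divisor of a section
$$
s=\sum_{m\in X}s_m\in H^0(G,\pi^*M),
\qquad s_m\in H^0\bigl(A,M\otimes\gamma(m)^{-1}\bigr),
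$$
for some line bundle $M$ on $A$. Its \emph{Newton polytope} is
$Q=\Conv\{m\mid s_m\neq0\}$. The divisor $D$ determines $Q$ up to
translation and $M$ up to an element of $\hA$. Under addition of divisors
the polytopes add and the line bundles multiply. The order of $s$ along
the boundary divisor of $\oG$ with primitive ray generator $n$ is
$\min\langle Q,n\rangle$.

A segment whose endpoints differ by $tm$, where $t\in\RR_{\geq0}$ and
$m\in X$ is primitive, has \emph{lattice length} $t$. Its endpoints need
not be lattice points.

\begin{definition}
The divisor $D$ is \emph{of theta type} if
\begin{enumerate}
\item $Q$ contains no segment of lattice length greater than $1$;
\item $h^0(A,M\otimes\alpha)\leq1$ for every $\alpha\in\hA$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:heredity}
Let $D\subset G$ be of theta type.
\begin{enumerate}
\item Every irreducible component of $D$ is of theta type.
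\item If $D$ is the pullback of a divisor $D'$ under a surjective
homomorphism $G\to G'$, then $D'$ is of theta type.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=D_1+D_2$, with data $(Q_1,M_1)$ and $(Q_2,M_2)$. A translate of
$Q_1$ lies in $Q$. Multiplication by a nonzero coefficient of the equation
of $D_2$ embeds $H^0(M_1\otimes\alpha)$ into $H^0(M\otimes\alpha')$ for
some $\alpha'\in\hA$. This proves (1).

In (2), the character lattice $X'$ is a sublattice of $X$, and $Q'$ is a
translate of $Q$. Lattice length in $X'$ is at most lattice length in
$X$. Moreover, $M$ is the pullback of $M'$ under the surjection $A\to A'$,
up to an element of $\hA$. Both conditions follow.
\end{proof}

\subsection{Stable Semiabelic Pairs}\label{subsec:pairs}

By a \emph{principally polarized stable semiabelic pair} we mean a pair
$(P,\Theta)$, with an action of a semiabelian variety $G$, parametrized by
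Alexeev's space $\overline{AP}_g$. We use only the following part of the
structure theory; see \cite[Section~5]{Ale02}, \cite{AN99} and
\cite{Ale04}.

\begin{enumerate}
\item The abelian part $A$ of $G$ carries a line bundle $M$ defining a
principal polarization.
\item There is a face-to-face decomposition of $X_\RR$ into lattice
polytopes, invariant under translation by $X$. The orbits $O_\delta$ of
$P$ correspond to its polytopes $\delta$ modulo $X$.
\item The orbit $O_\delta$ is a torsor under the quotient $G_\delta$ of
$G$ that extends $A$ by the torus with character lattice
$X\cap\Span_\RR(\delta-\delta)$. We choose an origin and identify
$O_\delta$ with $G_\delta$. The normalization $Y_\delta$ of the closure of
$O_\delta$ is the compactification of $G_\delta$ defined by the normal fan
of $\delta$.
\item If $D\in|\ell\Theta|$ contains no orbit, then its pullback to
$Y_\delta$ is the closure of a divisor on $G_\delta$ with Newton polytope
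$\ell\delta$ and line bundle $M^{\otimes\ell}$.
\item If $(P,\Theta)$ is a limit of principally polarized abelian
varieties, then the decomposition is a Delaunay decomposition. In
particular, the lattice points of each $\delta$ lie on a sphere for some
positive definite form on $X_\RR$.
\end{enumerate}

\begin{lemma}\label{lem:theta-type}
The divisor $\Theta\cap O_\delta$ is of theta type.
\end{lemma}

\begin{proof}
Suppose that $\delta$ contains a segment of lattice length greater
than~$1$. Contracting it slightly toward a relative interior point gives
two relative interior points of $\delta$ that differ by some
$m\in X\setminus0$. This is impossible, because $\delta$ and $\delta+m$
are distinct polytopes of the decomposition. The second condition holds
because $M$ is principal.
\end{proof}

\subsection{Vanishing Theorems}

For a morphism $f\colon W\to A$ and a line bundle $F$ on $W$, we
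abbreviate $F\otimes f^*\alpha$ to $F\otimes\alpha$, and we set
$$
V^j(F)=\{\alpha\in\hA\mid H^j(W,F\otimes\alpha)\neq0\}.
$$

\begin{theorem}\label{thm:standard}
Let $W$ be a smooth complex projective variety. Let $B$ be a
$\QQ$-divisor with simple normal crossing support and coefficients in
$[0,1)$, and let $F$ be a line bundle on $W$.
\begin{enumerate}
\item Let $g\colon W\to Z$ be a morphism to a projective variety. If
$F\equiv K_W+B+g^*H$ for an ample $\QQ$-divisor $H$, then $H^j(W,F)=0$
for $j>\dim W-\dim g(W)$.
\item Let $f\colon W\to A$ be a morphism to an abelian variety. If
$F\sim_\QQ K_W+B$, then every irreducible component of $V^j(F)$ is a
translate of an abelian subvariety of $\hA$ by a torsion point.
\item In the situation of (2), $H^i(A,R^jf_*F\otimes\alpha)=0$ for $i>0$,
all $j$, and general $\alpha\in\hA$.
\end{enumerate}
\end{theorem}

Part (1) is Kawamata--Viehweg vanishing in its version with numerical
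dimension \cite{Kaw82,EV92}. Part (2) is the theorem of Green--Lazarsfeld
and Simpson \cite{GL91,Sim93}, in the form for pairs given in
\cite{CH02,Bud09}. Part (3) is Hacon's generic vanishing theorem
\cite{Hac04}, applied to a resolution of a cyclic cover of $W$ whose
canonical bundle pushes forward to a sheaf with $F$ as a direct summand.

\section{Fractional Twists of the Canonical Bundle}\label{sec:twists}

In this section $V\subset G$ is any irreducible closed subvariety. Fix a
smooth compactification $\oG$ as above. Fix also a projective resolution
$W$ of the closure of $V$ such that the reduced preimage
$\Delta=\sum_i\Delta_i$ of $\partial\oG$ is a simple normal crossing
divisor. Let $f\colon W\to A$ be the projection.

\subsection{The Periodic Arrangement}

Define $n_i\in\Hom(X,\ZZ)$ by
$\langle m,n_i\rangle=\ord_{\Delta_i}(\chi^m)$. For $x\in X_\RR$ put
$$
\dv_W(x)=\sum_i\langle x,n_i\rangle\Delta_i.
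$$
This divisor is numerically trivial by \eqref{eq:gamma}.

The vector $n_i$ lies in the relative interior of the cone of the fan of
$\oT$ whose stratum contains the image of the generic point of $\Delta_i$.
Thus $n_i\neq0$, and the vectors $n_i$ of the components through a given
point of $W$ lie in one strictly convex cone. Consequently, for every
$w\in W$,
\begin{equation}\label{eq:convex}
\text{there is } u\in X_\RR \text{ such that }
\langle u,n_i\rangle>0 \text{ whenever } w\in\Delta_i.
\end{equation}

\begin{definition}
The \emph{fractional twists} of the canonical bundle are
$$
\cK(x)=\omega_W\bigl(\lceil\dv_W(x)\rceil\bigr),
\qquad
\cK^+(x)=\omega_W\bigl(\Delta+\lfloor\dv_W(x)\rfloor\bigr).
$$
\end{definition}

The hyperplanes $\langle x,n_i\rangle=b$, for $b\in\ZZ$, divide $X_\RR$
into relatively open rational polyhedra, which we call \emph{cells}. Both
twists are constant on each cell $\sigma$, so we write $\cK(\sigma)$ and
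$\cK^+(\sigma)$. They coincide when $\sigma$ is open in $X_\RR$.

\subsection{The Exact Sequence of a Cell}

\begin{proposition}\label{prop:sequence}
Let $\sigma$ be a cell of codimension $c$. For $0\leq k\leq c$, let $C_k$
be the direct sum of the line bundles $\cK^+(\tau)$ over all cells $\tau$
of dimension $\dim\sigma+k$ whose closures contain $\sigma$. Then there is
an exact sequence
$$
0\longrightarrow\cK(\sigma)\longrightarrow C_c\longrightarrow\dots
\longrightarrow C_1\longrightarrow C_0=\cK^+(\sigma)\longrightarrow0.
$$
\end{proposition}

\begin{proof}
Let $I$ be the set of indices $i$ for which $\langle x,n_i\rangle\in\ZZ$
on $\sigma$. The direction space of $\sigma$ is
$U=\bigcap_{i\in I}n_i^\perp$. The hyperplanes $n_i^\perp$, for $i\in I$,
define a complete fan in $X_\RR/U\cong\RR^c$. Its cones correspond to the
cells $\tau$ whose closures contain $\sigma$. Let $I^-(\tau)$ be the set of
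$i\in I$ for which $n_i$ is negative on the relative interior of the cone
of $\tau$. By the definition of the twists,
$$
\cK^+(\tau)=\cK^+(\sigma)\Bigl(-\sum_{i\in I^-(\tau)}\Delta_i\Bigr),
\qquad
\cK(\sigma)=\cK^+(\sigma)\Bigl(-\sum_{i\in I}\Delta_i\Bigr).
$$
If $\tau'$ is a face of $\tau$, then $I^-(\tau')\subset I^-(\tau)$, and
hence $\cK(\sigma)\subset\cK^+(\tau)\subset\cK^+(\tau')$. Orient all cones,
giving the maximal ones a fixed orientation of $\RR^c$. Define
$C_k\to C_{k-1}$ by these inclusions with the incidence signs, and let
$\cK(\sigma)\to C_c$ be the diagonal map.

We check exactness at a point $w\in W$. Trivialize $\cK^+(\sigma)$ near
$w$, and choose local coordinates in which each $\Delta_i$ through $w$ is
given by $z_i=0$. The complex is then obtained by flat base change from a
complex of sums of monomial ideals in a polynomial ring. It is therefore
enough to consider one monomial $z^\beta$ at a time. Set
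$$
J=\{i\in I\mid w\in\Delta_i,\ \beta_i=0\},
\qquad
\Gamma=\{u\in\RR^c\mid\langle u,n_i\rangle\geq0\text{ for all }i\in J\}.
$$
The monomial belongs to $\cK^+(\tau)$ exactly when the cone of $\tau$ lies
in $\Gamma$. It belongs to $\cK(\sigma)$ exactly when $J=\varnothing$.
Hence the $z^\beta$-part of $C_\bullet$ is the cellular Borel--Moore chain
complex of $\Gamma$.

If $J\neq\varnothing$, then \eqref{eq:convex} shows that the closed convex
cone $\Gamma$ is not a linear subspace, so its Borel--Moore homology is
zero. If $J=\varnothing$, then $\Gamma=\RR^c$. Its homology is spanned by
the fundamental class in degree $c$, which is the image of
$z^\beta\in\cK(\sigma)$.
\end{proof}

\subsection{Generic Vanishing Along a Cell}

The next statement is a semiabelian version of the fibration theorem of
Green and Lazarsfeld \cite{GL91}.

\begin{proposition}\label{prop:generic}
Let $\sigma$ be a cell of codimension $c$, and let $S$ be an irreducible
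component of $V^j(\cK(\sigma))$ of codimension $e$ in $\hA$. Then there is
a surjective homomorphism $g\colon G\to G'$, with kernel of dimension
$c+e$, such that
$$
j\leq\dim V-\dim g(V).
$$
\end{proposition}

\begin{proof}
We first construct $G'$. For a rational point $x\in\sigma$, choose
$n\geq1$ with $nx\in X$, and choose $\gamma_x\in\hA$ with
$n\gamma_x=\gamma(nx)$. Put $B_x=\lceil\dv_W(x)\rceil-\dv_W(x)$. By
\eqref{eq:gamma},
$$
\cK(\sigma)\otimes\gamma_x^{-1}\sim_\QQ K_W+B_x.
$$
By Theorem~\ref{thm:standard}(2), $S+\gamma_x$ is a torsion translate of an
abelian subvariety $\hA'\subset\hA$. This subvariety is determined by $S$,
so it does not depend on $x$. Thus $\gamma_x-\gamma_{x'}$ is torsion modulo
$\hA'$ for all rational $x,x'\in\sigma$. The differences $x-x'$ span the
direction space $U$ of $\sigma$. Hence there is a sublattice
$X'\subset X\cap U$ of finite index with $\gamma(X')\subset\hA'$.

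Let $A\to A'$ be dual to $\hA'\subset\hA$, and let $G'$ be the extension of
$A'$ by $\Hom(X',\GG_m)$ classified by $\gamma|_{X'}$. We obtain a
surjective homomorphism $g\colon G\to G'$ with kernel of dimension $c+e$.

Choose a smooth compactification $\pi'\colon\oG{}'\to A'$ and an effective
$\pi'$-ample divisor $H$ supported on its boundary. Let $\mu\colon W'\to W$
be a projective birational morphism, isomorphic over $W\setminus\Delta$,
such that $W'$ is smooth, $\mu^{-1}(\Delta)=\sum_i\Delta_i'$ has simple
normal crossings, and $g$ induces a morphism $g\colon W'\to\oG{}'$. Let
$n_i'$ be the vector attached to $\Delta_i'$. The component $\Delta_i'$ maps
to the boundary of $\oG{}'$ if and only if $n_i'|_U\neq0$. Fix a rational
$x\in\sigma$ with $\langle x,n_i'\rangle\notin\ZZ$ for all such $i$, and set
$$
B'=\lceil\dv_{W'}(x)\rceil-\dv_{W'}(x).
$$
The support of $B'$ contains that of $g^*H$. So $B'-\varepsilon g^*H$ has
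coefficients in $[0,1)$ for a small rational $\varepsilon>0$.

Choose $\alpha_0\in S$ such that $\alpha_0+\gamma_x$ is torsion, and put
$$
F=\omega_{W'}\bigl(\lceil\dv_{W'}(x)\rceil\bigr)\otimes\alpha_0
\sim_\QQ K_{W'}+B'.
$$
Since $(W,B_x)$ is klt, local vanishing for multiplier ideals gives
$R\mu_*F=\cK(\sigma)\otimes\alpha_0$. Therefore
$H^j(W',F\otimes\beta)\neq0$ for all $\beta\in\hA'$. Let
$f'=\pi'\circ g$. For general $\beta$, Theorem~\ref{thm:standard}(3)
identifies this group with $H^0(A',R^jf'_*F\otimes\beta)$. Thus
$R^jf'_*F\neq0$.

For a sufficiently ample divisor $L$ on $A'$, Serre's theorems now give
$$
H^j\bigl(W',F(f'^*L)\bigr)=H^0\bigl(A',(R^jf'_*F)(L)\bigr)\neq0.
$$
On the other hand,
$$
F(f'^*L)\equiv K_{W'}+(B'-\varepsilon g^*H)+g^*(\varepsilon H+\pi'^*L),
$$
and $\varepsilon H+\pi'^*L$ is ample. The inequality follows from
Theorem~\ref{thm:standard}(1).
\end{proof}

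\begin{corollary}\label{cor:generic}
If $\sigma$ is an open cell, then $H^j(W,\cK(\sigma)\otimes\alpha)=0$ for
$j>0$ and general $\alpha\in\hA$.
\end{corollary}

\begin{proof}
If $V^j(\cK(\sigma))=\hA$, then Proposition~\ref{prop:generic} applies with
$c=e=0$. The map $g$ is an isogeny, so $j=0$.
\end{proof}

\section{The Main Nonvanishing Theorem}\label{sec:nonvanishing}

We keep the notation of Section~\ref{sec:twists}.

\subsection{Nonvanishing on an Open Cell}

\begin{theorem}\label{thm:nonvanishing}
Assume that $V$ has finite stabilizer. Then there is an open cell $\sigma$
such that
$$
H^0(W,\cK(\sigma)\otimes\alpha)\neq0
\qquad\text{for every }\alpha\in\hA.
$$
\end{theorem}

\begin{proof}
For a cell $\tau$, put $Z(\tau)=\bigcup_jV^j(\cK^+(\tau))$. Invariant forms
on $G$ have logarithmic poles along $\partial\oG$, and some invariant form
of degree $\dim V$ restricts nontrivially to $V$. Hence
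$\cK^+(0)=\omega_W(\Delta)$ has a nonzero section, and not all $Z(\tau)$
are empty. Among the irreducible components of all the sets $Z(\tau)$,
choose one of largest dimension. Call it $S$, and let $e$ be its
codimension in $\hA$.

Let $R$ be the local ring of $\hA$ at the generic point of $S$. It is
regular of dimension~$e$. For a vector bundle $F$ on $W$, define
$$
\Phi(F)=R\Gamma\bigl(W\times\Spec R,\ F\otimes\mathcal P\bigr),
$$
where $\mathcal P$ is the pullback of the Poincar\'e bundle. This complex
is represented by a minimal complex of finite free $R$-modules. The rank of
its term in degree $i$ is $h^i(W,F\otimes\alpha)$ for general
$\alpha\in S$. By the choice of $S$, no $Z(\tau)$ contains an irreducible
variety strictly containing $S$. Thus every $\Phi(\cK^+(\tau))$ has
cohomology of finite length.

Choose a cell $\sigma$ of largest dimension with
$\Phi(\cK^+(\sigma))\neq0$, and let $c$ be its codimension. In
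Proposition~\ref{prop:sequence} we then have $\Phi(C_k)=0$ for $k\geq1$.
Therefore
\begin{equation}\label{eq:shift}
\Phi(\cK(\sigma))\cong\Phi(\cK^+(\sigma))[-c].
\end{equation}
A nonzero minimal free complex over $R$ with cohomology of finite length
has length at least $e$, by the acyclicity lemma and the
Auslander--Buchsbaum formula \cite[Chapter~1]{BH93}. The minimal complex of
$\Phi(\cK^+(\sigma))$ lies in nonnegative degrees, so it has a nonzero term
in some degree at least $e$. By \eqref{eq:shift},
$$
S\subset V^j(\cK(\sigma))\qquad\text{for some }j\geq c+e.
$$
Moreover, $S$ is an irreducible component of $V^j(\cK(\sigma))$, because
$\Phi(\cK(\sigma))$ has cohomology of finite length.

Proposition~\ref{prop:generic} now gives a homomorphism $g\colon G\to G'$
with
$$
c+e\leq j\leq\dim V-\dim g(V)\leq\dim\ker g=c+e.
$$
All these inequalities are equalities. In particular, $V$ is an irreducible
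component of $g^{-1}(\overline{g(V)})$, so it is stable under the identity
component of $\ker g$. Since the stabilizer of $V$ is finite, we get
$c=e=j=0$. Thus $\sigma$ is open and $V^0(\cK(\sigma))=\hA$.
\end{proof}

\subsection{Kummer Covers}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
The normalization of $W$ in $V_n$ is an abelian cover with group $G[n]$,
branched along $\Delta$. It has quotient singularities. The characters of
$G[n]$ correspond to the pairs
$$
(x,\alpha)\in\tfrac1nX\times\hA
\qquad\text{with}\qquad n\alpha+\gamma(nx)=0,
$$
taken modulo the pairs $(m,-\gamma(m))$ for $m\in X$. The eigensheaf
decomposition of an abelian cover \cite{Par91}, \cite[Section~3]{EV92}
gives
$$
p_g(V_n)=\sum_{(x,\alpha)}h^0(W,\cK(x)\otimes\alpha).
$$
Let $\sigma$ be the open cell of Theorem~\ref{thm:nonvanishing}. There is
a constant $b>0$ such that, for large $n$, at least $b\,n^{\dim T}$ classes
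in $\frac1nX/X$ have a representative in $\sigma$. Each of them occurs with
$n^{2\dim A}$ values of $\alpha$, and each of these terms is at least~$1$.
The result follows, since $\deg\,[n]=n^{\dim T+2\dim A}$.
\end{proof}

\section{Log Canonicity Along the Boundary}\label{sec:boundary}

In this section the ground field $k$ is algebraically closed of any
characteristic. We bound discrepancies with the Cartier operator, in the
spirit of \cite{HW02}.

\subsection{A Valuative Inequality}

Let $v=\ord_E$ be a divisorial valuation of $k(G)$. For a rational form
$\xi$ of top degree, put $\nu(\xi)=1+\ord_E\xi$. Then $\ld(v)=\nu(\eta)$ is
the log discrepancy of $v$ for every pair $(\oG,\partial\oG)$. The
restriction $v_0$ of $v$ to $k(A)$ is either trivial or a multiple of a
divisorial valuation; see \cite[Lemma~2.45]{KM98}. Let $\ld(v_0)$ be its log
discrepancy on $A$, extended homogeneously, with the value $0$ in the
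trivial case.

\begin{lemma}\label{lem:valuative}
Let $s=\sum s_m$ have Newton polytope $Q$, and assume that all segments in
$Q$ have lattice length at most $\ell$, where $\ell>0$. Then for every
vertex $u$ of $Q$,
$$
v(s/s_u)\leq\ell\bigl(\ld(v)-\ld(v_0)\bigr).
$$
\end{lemma}

\begin{proof}
Choose a separating transcendence basis $t_1,\dots,t_a$ of $k(A)$. If $v_0$
is a multiple of $\ord_F$, choose it so that $t_1$ is a uniformizer along
$F$ and $t_2,\dots,t_a$ restrict to a separating transcendence basis of
$k(F)$. Trivialize the torsor $G$ over $k(A)$, let $e_1,\dots,e_r$ be a
basis of $X$, and set
$$
\omega=d\log t_1\wedge\dots\wedge d\log t_a\wedge
d\log\chi^{e_1}\wedge\dots\wedge d\log\chi^{e_r}.
$$
Then $\eta/\omega$ lies in $k(A)$, and $v_0(\eta/\omega)=\ld(v_0)$. Hence
$\nu(\omega)=\ld(v)-\ld(v_0)$. The function $\varphi=s/s_u$ is a Laurent
polynomial over $k(A)$ with Newton polytope $Q-u$ and constant term~$1$. We
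must show that $v(\varphi)\leq\ell\,\nu(\omega)$.

Suppose first that $k$ has characteristic $p>0$. Let $C$ be the Cartier
operator on rational forms of top degree. For a separating transcendence
basis $z$ of $k(G)$, put $\omega_z=\bigwedge_id\log z_i$. Then
$$
C\Bigl(\sum_{0\leq\beta_i<p}h_\beta^pz^\beta\,\omega_z\Bigr)=h_0\,\omega_z.
$$
Take for $z_1$ a uniformizer along $E$, and for the other $z_i$ lifts of a
separating transcendence basis of $k(E)$. Then $\nu(\omega_z)=0$ and
$v(\sum h_\beta^pz^\beta)\leq p\,v(h_0)$. Therefore
\begin{equation}\label{eq:cartier}
\nu(\xi)\leq p\,\nu(C\xi)\qquad\text{for every }\xi.
\end{equation}

Let $q=p^N$ be large, and put $b=\lceil q/\ell\rceil-1$. The polytope
$b(Q-u)$ meets $qX$ only at $0$, since otherwise $Q$ would contain a segment
of lattice length at least $q/b>\ell$. The constant term of $\varphi^b$ is
$1$, because $u$ is a vertex. Computing $C$ in the basis $(t,\chi)$, we
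obtain $C^N(\varphi^b\omega)=\omega$. By \eqref{eq:cartier},
$$
b\,v(\varphi)+\nu(\omega)\leq q\,\nu(\omega).
$$
Dividing by $b$ and letting $N\to\infty$ gives the claim.

In characteristic zero, spread out $G$, the $t_i$, the function $\varphi$,
and a smooth birational model containing the generic point of $E$ over a
finitely generated subring of $k$. The two integers $\ord_E\varphi$ and
$\ord_E\omega$ are unchanged on a general closed geometric fiber. The
inequality between them therefore follows from the case of positive
characteristic.
\end{proof}

\subsection{Pluri-Theta Divisors}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Write $Y=Y_\delta$, and let $s$ be the equation of $D$ on $G_\delta$. Its
Newton polytope $\ell\delta$ has no segment of lattice length greater than
$\ell$, by Lemma~\ref{lem:theta-type}. Let $v$ be a divisorial valuation.
Its center on $Y$ lies in the toric chart over $A$ belonging to some vertex
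$u$ of $\ell\delta$. Let $D_u\subset A$ be the zero divisor of $s_u$. In this
chart $D_Y=\pi^*D_u+\dv(s/s_u)$, so
$$
v(D_Y)=v_0(D_u)+v(s/s_u).
$$
The divisor $D_u$ belongs to $\ell$ times a principal polarization. Hence
$(A,\frac1\ell D_u)$ is log canonical, by \cite[Proposition~3.5]{EL97} in
characteristic zero and by \cite{Hac15} in positive characteristic. Thus
$v_0(D_u)\leq\ell\,\ld(v_0)$. Adding the inequality of
Lemma~\ref{lem:valuative} gives $v(D_Y)\leq\ell\,\ld(v)$, as required.
\end{proof}

\section{Singularities of Theta Divisors}\label{sec:theta}

\subsection{Prime Divisors of Theta Type}

Let $D\subset G$ be a prime divisor with equation $s$, Newton polytope $Q$
and line bundle $M$. Choose a smooth $\oG$ whose fan refines the normal fan
of $Q$. Let $\mu\colon Z\to\oG$ be a projective log resolution of
$\oD+\partial\oG$, and let $W\subset Z$ be the strict transform of $\oD$.
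The \emph{adjoint ideal} of $D$ is
$$
\adj(D)=\mu_*\cO_Z\bigl(K_{Z/\oG}+W-\mu^*\oD\bigr)\big|_G\subset\cO_G.
$$
By \cite[Proposition~3.1]{EL97}, it is trivial if and only if $D$ is normal
with rational singularities. In that case the exceptional divisors of $\mu$
over $G$ have nonnegative discrepancies for $(G,D)$, so this pair is plt.

\begin{proposition}\label{prop:adjoint}
Assume that the prime divisor $D$ has finite stabilizer. Then there is
$x\in X_\RR$ with the following property. For general $\alpha\in\hA$, there
is a nonzero section
$$
t=\sum_mt_m\in H^0\bigl(G,\adj(D)\otimes\pi^*(M\otimes\alpha)\bigr)
$$
such that $m+x$ lies in the interior of $Q$ whenever $t_m\neq0$. In
particular, $Q$ is full-dimensional and $M$ is ample.
\end{proposition}

\begin{proof}
The constructions of Section~\ref{sec:twists} apply both to $W$, with $V=D$,
and to $Z$, with $V=G$. Let $\sigma$ be the open cell for $W$ given by
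Theorem~\ref{thm:nonvanishing}. Choose $x\in\sigma$ that also lies in an open
cell for $Z$. Since $W$ and the preimage of the boundary form a simple normal
crossing divisor, rounding commutes with restriction to $W$. So we have the
residue sequence
$$
0\longrightarrow\omega_Z\bigl(\lceil\dv_Z(x)\rceil\bigr)
\longrightarrow\omega_Z\bigl(W+\lceil\dv_Z(x)\rceil\bigr)
\longrightarrow\omega_W\bigl(\lceil\dv_W(x)\rceil\bigr)\longrightarrow0.
$$
Twist it by a general $\alpha$. The right term has a nonzero section, and
the left term has no $H^1$ by Corollary~\ref{cor:generic}. Hence the middle
term has a nonzero section. Over $G$ it has the form $(t/s)\,\eta$, where $t$
is a section of $\adj(D)\otimes\pi^*(M\otimes\alpha)$.

Let $n$ be a primitive ray generator of the fan. The form $\eta$ has a simple
pole along the corresponding divisor, and $(t/s)\,\eta$ has order at least
$-\lceil\langle x,n\rangle\rceil$ there. Thus, whenever $t_m\neq0$,
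$$
\langle m,n\rangle-\min\langle Q,n\rangle-1
\geq-\lceil\langle x,n\rangle\rceil>-\langle x,n\rangle-1.
$$
So $\langle m+x,n\rangle>\min\langle Q,n\rangle$ for every ray. Since the fan
refines the normal fan of $Q$, the point $m+x$ is interior to $Q$ in
$X_\RR$.

Finally, only finitely many $m$ can occur, so a general twist of $M$ by $\hA$
has a nonzero section. Such a line bundle on an abelian variety is ample.
\end{proof}

\begin{theorem}\label{thm:prime}
A prime divisor $D$ of theta type on a complex semiabelian variety $G$ is
normal with rational singularities, and $(G,D)$ is plt.
\end{theorem}

\begin{proof}
Divide $G$ by the identity component of the stabilizer of $D$. The quotient
map is smooth, so by Lemma~\ref{lem:heredity}(2) we may assume that the
stabilizer is finite. Apply Proposition~\ref{prop:adjoint}.

Two interior points of $Q$ cannot differ by a nonzero lattice vector, since
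the segment between them could be extended to lattice length greater
than~$1$. Hence there is only one $m$ with $m+x$ in the interior of $Q$, and
$t=t_m$. It follows that the image in $A$ of the zero locus of $\adj(D)$ lies
in the zero divisor of a nonzero section of
$M\otimes\gamma(m)^{-1}\otimes\alpha$, for general $\alpha$.

The line bundle $M$ is ample and $h^0(M)=1$. So these zero divisors are the
general translates of one divisor on $A$, and they have no common point.
Therefore $\adj(D)=\cO_G$.
\end{proof}

\subsection{Components on Orbit Closures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Y=Y_\delta$, and let $\Theta_Y$ be the pullback of $\Theta$. Since
$\Theta$ contains no orbit, each component of $\Theta_Y$ is the closure $\oD$
of a component $D$ of $\Theta\cap O_\delta$. By Lemmas~\ref{lem:theta-type}
and~\ref{lem:heredity}(1) and Theorem~\ref{thm:prime}, the pair
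$(O_\delta,D)$ is plt.

The Newton polytope of $D$ is a Minkowski summand of $\delta$, so its normal
fan is refined by that of $\delta$. Hence $\oD$ is Cartier on $Y$. By
Theorem~\ref{thm:lc}, the pair $(Y,\partial Y+\oD)$ is log canonical.

Choose an effective Cartier divisor $H$ with support $\partial Y$. For example,
take the divisor defined by a multiple of $\delta$ together with an interior
lattice point. For a small rational $\varepsilon>0$, consider the pair
$$
\bigl(Y,\ \partial Y-\varepsilon H+\oD\bigr).
$$
An exceptional divisor $E$ with center in $\partial Y$ has log discrepancy at
least $\varepsilon\ord_EH>0$. An exceptional divisor whose center meets
$O_\delta$ has positive log discrepancy because $(O_\delta,D)$ is plt. So the
pair is plt, and $\oD$ is the reduced part of its boundary. Therefore $\oD$ is
normal and carries a klt different \cite[5.50 and 5.51]{KM98}. Its
singularities are rational by \cite[Theorem~5.22]{KM98}.
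\end{proof}

\subsection{Products and Multiplicity Loci}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Write $O=G_\delta$, and let $X$ now denote its character lattice. The divisor
$\Theta\cap O$ is reduced by Theorem~\ref{thm:lc}. Let $G_j$ be the quotient of
$O$ by the identity component of the stabilizer of the $j$-th component, and
let $D_j\subset G_j$ be the image of that component. It is a prime divisor of
theta type with finite stabilizer, so Theorem~\ref{thm:prime} applies to it.
Let $A_j$ and $X_j\subset X$ be the abelian part and the character lattice of
$G_j$, and let $(Q_j,M_j)$ be the data of $D_j$. By
Proposition~\ref{prop:adjoint}, $M_j$ is ample and
$$
(X_j)_\RR=\Span_\RR(Q_j-Q_j).
$$

We may assume that $\delta=Q_1+\dots+Q_r$. Let $p,p'$ be vertices of $Q_i$, and
let $q,q'$ be vertices of $Q_j$, where $i\neq j$. Let $w$ be a sum of vertices
of the remaining summands. The four lattice points
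$$
p+q+w,\qquad p'+q+w,\qquad p+q'+w,\qquad p'+q'+w
$$
of $\delta$ lie on a sphere. A parallelogram inscribed in a sphere is a
rectangle, so $p-p'$ is orthogonal to $q-q'$. Thus $X_\RR$ is the orthogonal
direct sum of the spaces $(X_j)_\RR$, and $O\to\prod G_j$ induces an isogeny on
toric parts.

The coefficient of $\Theta\cap O$ at a vertex of $\delta$ is the product of
vertex coefficients of the components. So a theta divisor of $A$ is a sum of
pullbacks of ample effective divisors from the quotients $A_j$. These quotients
have connected kernels. By the decomposition theorem for principally polarized
abelian varieties \cite[Theorem~4.3.1]{BL04}, the map $A\to\prod A_j$ is an
isomorphism. This proves (1).

Since the isogeny is \'etale, we may prove (2) on $\prod G_j$. Let
$\Sigma_j(b)\subset G_j$ be the locus where $D_j$ has multiplicity at least $b$.
It has codimension $b$ for $b=0,1$. For $b\geq2$, a component of $\Sigma_j(b)$
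has some codimension $c\geq2$, and blowing up its generic point gives a divisor
of log discrepancy at most $c-b$. Since $(G_j,D_j)$ is plt, we get $c\geq b+1$.
The locus of multiplicity at least $k$ is the union of the products
$\prod_j\Sigma_j(b_j)$ with $\sum_jb_j=k$. Such a product has codimension at
least $k$, with equality exactly when all $b_j\leq1$. This is possible if and
only if $r\geq k$.
\end{proof}

Taking $k=\dim O$ gives the analogue of the Smith--Varley theorem.

\begin{corollary}
In the situation of Theorem~\ref{thm:product}, the divisor $\Theta\cap O$ has a
point of multiplicity $\dim O$ if and only if every $G_j$ is an elliptic curve
or $\GG_m$, so that every $D_j$ is a point.
\end{corollary}

\section{Laurent Polynomials}\label{sec:laurent}

When $A=0$, the second condition in the definition of theta type is automatic.
Theorem~\ref{thm:laurent} is therefore the case $G=T$ of
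Theorem~\ref{thm:prime}. We conclude with three examples.

\begin{example}
Let $s\in\CC[x_1,\dots,x_n]$ be irreducible of degree at most one in each
variable. A translation of coordinates preserves these properties and moves any
given point of $\CC^n$ into the torus. The unit cube contains no segment of
lattice length greater than~$1$. Thus Theorem~\ref{thm:laurent} recovers
\cite[Theorem~1.1]{BMW24} over $\CC$.
\end{example}

\begin{example}
Let $\delta$ be a maximal Delaunay polytope of the root lattice $E_6$. Up to
translation, its vertices are the $27$ weights $w$ of a minuscule
representation. They have mean zero, and
$$
\frac1{27}\sum_w\langle w,n\rangle^2=\frac29|n|^2\geq\frac8{27}>\frac14
$$
for every nonzero $n\in E_6^*$. A function that takes only two consecutive
values has variance at most $\frac14$. So $\delta$ has lattice width at
least~$2$, and no monomial change of coordinates makes a Laurent polynomial with
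Newton polytope $\delta$ square-free. Theorem~\ref{thm:laurent} nevertheless
applies to every irreducible Laurent polynomial supported on~$\delta$.
\end{example}

\begin{example}
Some restriction on the Newton polytope is necessary. The irreducible curve
$$
x+y+x^{-1}y^{-1}-3=0
$$
has a node at $(1,1)$. The largest lattice length of a segment in its Newton
triangle is~$\frac32$.
\end{example}

\end{document}
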